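\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Smallest Super Grassmannians for Non-Projected Supermanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cacciatori, Noja and Re proved that each non-projected supermanifold of dimension $2|2$ over $\PP^2$ embeds into some super Grassmannian, and asked for a fixed target under boundedness hypotheses. For each of these supermanifolds we determine all the super Grassmannians that contain it. In particular the whole unbounded family embeds into $G(2|1,\CC^{3|4})$ and into $G(2|2,\CC^{3|4})$, and these are the only minimal targets. We then treat arbitrary dimension. For $n\geq 3$ and $q\leq n^2-n$, every supermanifold of dimension $n|q$ with projective reduced manifold embeds into the $\Pi$-symmetric Grassmannian of $n|n$-planes in $\CC^{2n|2n}$. This is the smallest possible $\Pi$-symmetric target when $n$ is even and $q\geq 2n-2$. Without $\Pi$-symmetry, the least $r$ such that rank $r|r$ suffices in even dimension $n$ lies between $n-2$ and $n$.
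\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we study how large a super Grassmannian has to be in order to contain a given supermanifold. We start from the non-projected supermanifolds $\PP^2_\omega(F)$ of dimension $2|2$ over the projective plane. These were described by Cacciatori, Noja and Re \cite{CNR} in terms of a rank two vector bundle $F$ with $\det F\cong K_{\PP^2}$ and a non-zero class $\omega\in H^1(\mathcal T_{\PP^2}(-3))$. None of them is projective. The main theorem of that paper, \cite[Theorem 6.1]{CNR}, embeds each of them into $G(2k|2k,V)$ for $k\gg0$, with no estimate on $k$ or $V$. Problem 6.8 there asks for a fixed target when $F^*$ is ample, or when $F$ is stable with given second Chern class.

Some particular cases have been understood. For $F=\Omega^1_{\PP^2}$ one gets the $\Pi$-projective plane, which lies in $G(1|1,\CC^{3|3})$ \cite[\S7]{CNR}. Noja \cite{Noja} worked out an explicit embedding for $F=\OO(-1)\oplus\OO(-2)$. Polishchuk \cite[\S5]{Pol} gave criteria that exclude embeddings of rank $1|1$, which apply when $H^1(F)=0$, and he gave further examples over surfaces. In arbitrary dimension, projectivity is characterised in \cite{LPW}. Bruzzo, Hern\'andez Ruip\'erez and Polishchuk \cite{BHP} showed that embeddability into some super Grassmannian is equivalent to the existence of a fibration in odd affine spaces with projective total space.

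Our first result, Theorem \ref{main}, decides for every $F$ and every super Grassmannian $G$ whether $\PP^2_\omega(F)$ embeds into $G$. It follows that the problem of \cite{CNR} has a solution with no hypothesis on $F$: one can take $G(2|2,\CC^{3|4})$. One can also take $G(2|1,\CC^{3|4})$, and any other solution contains one of these two. Symmetric powers of the tangent sheaf play no role. We choose maps from $\PP^2$ for which the obstruction to extension reduces to a single bilinear equation.

We then pass to supermanifolds of any dimension $n|q$ with projective reduced manifold. Theorem \ref{whitney} gives targets that depend only on $n$ and $q$. Rank $n|n$ always suffices, and the target can be taken $\Pi$-symmetric. Theorem \ref{lower} gives lower bounds, obtained from Cayley--Hamilton identities for the Atiyah class. For $\Pi$-symmetric targets the rank $n|n$ is optimal when $n$ is even, and within $1$ of optimal when $n$ is odd. For targets $G(r|r,V)$ it is within $2$ of optimal. We do not close these last gaps.

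\medskip
\noindent\emph{Conventions.} Supermanifolds are complex analytic and embeddings are closed; our general reference is \cite{Manin}. A morphism from a compact supermanifold is an embedding if and only if it is injective on points and on tangent superspaces. We write $\JJ_\MM$ for the ideal generated by the odd functions on $\MM$, and $\JJ_\MM/\JJ_\MM^2=\Pi F$, so that $F$ is an ordinary vector bundle. On $\PP^2$ we abbreviate $\Omega=\Omega^1_{\PP^2}$ and $K=\OO(-3)$, and $R=\CC[x,y,z]$ is the homogeneous coordinate ring. The symbol $\PP^2_\omega(F)$ always implies $\omega\neq0$.

It is convenient to label a super Grassmannian by its rank and corank:
\[
G^{a|b}_{c|d}:=G(a|b,V),\qquad V=V_0\oplus V_1=\CC^{a+c|b+d}.
\]
Its dimension is $ac+bd\,|\,ad+bc$ and its reduced manifold is $G(a,V_0)\times G(b,V_1)$. Parity change and duality give isomorphisms
\begin{equation}\label{sym}
G^{a|b}_{c|d}\cong G^{b|a}_{d|c}\cong G^{c|d}_{a|b}\cong G^{d|c}_{b|a}.
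\end{equation}
Increasing any of the four indices gives a super Grassmannian that contains the previous one.

We write $G\Pi^a_c\subset G^{a|a}_{c|c}$ for the \emph{$\Pi$-symmetric Grassmannian}, which parametrises subspaces stable under an odd involution of $V$. It has dimension $ac|ac$, it is homogeneous under the automorphisms of $V$ commuting with the involution, and $G\Pi^a_c\cong G\Pi^c_a$. The case $a=1$ is the $\Pi$-projective space $\PP^c_\Pi$.

We use throughout that the $r\times s$ matrices of rank at most $j$ have codimension $(r-j)(s-j)$.

\section{Obstruction to Extending Maps from $\PP^2$}

Let $\MM=\PP^2_\omega(F)$. The odd part of $\OO_\MM$ is $F$. The even part $\OO_{\MM,0}$ is a square-zero extension of $\OO$ by $\JJ_\MM^2=\bigwedge^2F=K$. The obstruction to lifting line bundles to $\OO_{\MM,0}$ is a homomorphism $\operatorname{Pic}(\PP^2)\to H^2(K)\cong\CC$. By the proof of \cite[Theorem 5.2]{CNR}, it sends $\OO(1)$ to a class $\varepsilon\neq0$. This is all we need to know about $\omega$.

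Let $G=G^{a|b}_{c|d}$. A morphism $f=(f_0,f_1):\PP^2\to G_{red}$ amounts to two exact sequences of vector bundles
\begin{equation}\label{taut}
0\to S_i\to V_i\otimes\OO\to Q_i\to0,\qquad \det S_i=\OO(-k_i),\qquad i=0,1.
\end{equation}
The map $f_i$ is constant if $k_i=0$ and finite if $k_i>0$. An extension of $f$ to the superscheme $\MM^{(2)}=(\PP^2,\OO\oplus\Pi F)$ defined by $\JJ_\MM^2$ is a pair
\[
\alpha\in H^0(S_0^*\otimes Q_1\otimes F),\qquad \beta\in H^0(S_1^*\otimes Q_0\otimes F).
\]
The odd part of its codifferential is
\begin{equation}\label{codiff}
(\alpha,\beta):(S_0\otimes Q_1^*)\oplus(S_1\otimes Q_0^*)\longrightarrow F.
\end{equation}
Thus a further extension to $\MM$ is an embedding if and only if $f$ is an embedding and \eqref{codiff} is surjective. The connecting maps of \eqref{taut} give classes
\[
\partial\alpha\in H^1(S_0^*\otimes S_1\otimes F),\qquad \partial\beta\in H^1(S_1^*\otimes S_0\otimes F).
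\]
Since $F\cong F^*\otimes K$, these two spaces are Serre dual under the pairing $\langle\xi,\eta\rangle=\tr(\eta\cup\xi)\in H^2(K)$.

The next statement is modelled on the cup-square obstruction for $\Pi$-invertible sheaves; see \cite{VMP} and \cite[\S2]{Pol}.

\begin{prop}[Extension Criterion]\label{ext}
If $(f,\alpha,\beta)$ extends to a morphism $\MM\to G$, then
\begin{equation}\label{equation}
k_0\,\varepsilon=k_1\,\varepsilon=\langle\partial\alpha,\partial\beta\rangle .
\end{equation}
The converse holds if $k_i>0$ and $h^1(S_i\otimes Q_i^*)=1$ for $i=0,1$.
\end{prop}

\begin{proof}
Local extensions exist, and they form a torsor under $\bigoplus_iS_i^*\otimes Q_i\otimes K$. Let $o_i\in H^1(S_i^*\otimes Q_i\otimes K)$ be the components of its class. A global extension exists exactly when $o_0=o_1=0$.

On a fine open cover $\{U_\mu\}$, represent local extensions by the column spans of supermatrices $Z_\mu$. On overlaps we have $Z_\nu=Z_\mu\Gamma_{\mu\nu}+u_{\mu\nu}$, with
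\[
Z_\mu=\begin{pmatrix}s^0_\mu&\beta_\mu\\ \alpha_\mu&s^1_\mu\end{pmatrix},\qquad
\Gamma_{\mu\nu}=\begin{pmatrix}g^0_{\mu\nu}&\eta_{\mu\nu}\\ \xi_{\mu\nu}&g^1_{\mu\nu}\end{pmatrix}.
\]
Here $s^i_\mu$ and $g^i_{\mu\nu}$ are lifts to $\OO_{\MM,0}$ of frames and transition matrices of $S_i$, and $\alpha_\mu,\beta_\mu$ are local lifts of $\alpha,\beta$. The matrix $u_{\mu\nu}$ is block diagonal with entries in $K$. Its two blocks, projected to $Q_0$ and $Q_1$, represent $o_0$ and $o_1$. The off-diagonal blocks of the equation say that $\xi$ and $\eta$ represent $\partial\alpha$ and $\partial\beta$.

On triple overlaps we get
\[
u_{\mu\nu}\Gamma_{\nu\rho}+u_{\nu\rho}-u_{\mu\rho}=-Z_\mu(\Gamma_{\mu\nu}\Gamma_{\nu\rho}-\Gamma_{\mu\rho}).
\]
Hence $-\partial o_0\in H^2(S_0^*\otimes S_0\otimes K)$ is represented by
\[
(g^0_{\mu\nu}g^0_{\nu\rho}-g^0_{\mu\rho})+\eta_{\mu\nu}\xi_{\nu\rho},
\]
and similarly for $o_1$, with $\xi$ and $\eta$ exchanged. The trace of the first term is the obstruction to lifting $\det S_0$, which is $-k_0\varepsilon$. Moreover $\tr(\xi\cup\eta)=\tr(\eta\cup\xi)$, because exchanging two classes of degree one and exchanging two odd functions each contribute a sign. Therefore
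\[
\tr\partial o_i=k_i\varepsilon-\langle\partial\alpha,\partial\beta\rangle,\qquad i=0,1.
\]
This proves the first assertion.

The functional $\tr\circ\,\partial$ is, up to sign, the Serre pairing with the class of \eqref{taut} in $H^1(S_i\otimes Q_i^*)$. That class is non-zero if $k_i>0$. So the functional is injective when this space is one-dimensional, and the converse follows.
\end{proof}

All our embeddings of $\MM$ will come from the following consequence.

\begin{corollary}\label{crit}
Let $a=1$, $k_0=k_1=k>0$ and $H^1(F(k))=0$. Then $\MM$ embeds into $G$ provided that:
\begin{enumerate}
\item[(E1)] $f$ is an embedding;
\item[(E2)] $h^1(S_1\otimes Q_1^*)=1$;
\item[(E3)] the map \eqref{codiff} is surjective for some $(\alpha,\beta)$;
\item[(E4)] $\partial\beta\neq0$ for some $\beta$.
\end{enumerate}
Condition \textup{(E2)} is automatic if $b=1$ or $d=1$. Moreover, if $d=1$, then
\begin{equation}\label{kernel}
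\dim\{\beta:\partial\beta=0\}\leq\dim V_0\cdot\dim V_1\cdot h^0(F).
\end{equation}
\end{corollary}

\begin{proof}
If the target of $f_i$ is a projective space, the Euler sequence pulls back to
\[
0\to S_i\otimes Q_i^*\to\OO(-k)^{\dim V_i}\to\OO\to0,
\]
so $h^1(S_i\otimes Q_i^*)=1$. This applies to $i=0$, and also to $i=1$ when $b=1$ or $d=1$.

Since $S_0=\OO(-k)$ and $H^1(F(k))=0$, the map $\alpha\mapsto\partial\alpha$ is surjective. By (E4) and Serre duality, $\langle\partial\alpha,\partial\beta\rangle$ is not identically zero. A general pair therefore has non-zero pairing, and by (E3) it makes \eqref{codiff} surjective. Rescale $\alpha$ so that \eqref{equation} holds, and apply Proposition \ref{ext}.

Finally, the $\beta$ with $\partial\beta=0$ form a quotient of $V_0\otimes H^0(S_1^*\otimes F)$. If $d=1$, there is an exact sequence
\[
0\to F(-k)\to V_1^*\otimes F\to S_1^*\otimes F\to0,
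\]
and $H^1(F(-k))\cong H^1(F(k))^*=0$. This gives \eqref{kernel}.
\end{proof}

We also need two general position facts. Say that a space of sections $H\subset H^0(E)$ is \emph{separating} if it surjects onto $H^0(E|_Z)$ for every subscheme $Z\subset\PP^2$ of length two. For instance, let $g$ be a collection of forms of degree $e$ with no common zero, and let $k>e$. Then the degree $k$ part $(g)_k$ of the ideal is separating, because some linear combination of the forms is invertible on $Z$.

\begin{lemma}[General Position]\label{gen}
\begin{enumerate}
\item Let $A,B$ be vector bundles of ranks $r\geq s$ on a variety of dimension at most $r-s$. If a finite-dimensional space of homomorphisms generates $A^*\otimes B$, then its general member is surjective.
\item For $i=0,1$, let $E_i$ be a bundle of rank $r_i$ on $\PP^2$, let $H_i\subset H^0(E_i)$ be separating, and let $\dim V_i\geq r_i+2$. General linear maps $V_i^*\to H_i$ define morphisms $f_i:\PP^2\to G(r_i,V_i)$ with $S_i=E_i^*$. If the dimensions of the two targets add up to at least $5$, then $(f_0,f_1)$ is an embedding.
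\end{enumerate}
\end{lemma}

\begin{proof}
In (1), surjectivity at a given point fails in codimension $r-s+1$. In (2), the morphisms are defined by (1). Fix $Z$ of length two and put $G_i=G(r_i,V_i)$. The maps $V_i^*\to H^0(E_i|_Z)$ that generate $E_i|_Z$ form a principal bundle over the variety of morphisms $Z\to G_i$. In that variety the constant morphisms have codimension $\dim G_i$. Hence $(f_0,f_1)$ contracts $Z$ in codimension at least $5$, while $Z$ moves in a family of dimension $4$.
\end{proof}

\section{The Super Grassmannians Containing $\PP^2_\omega(F)$}

\subsection{The Classification Theorem}

\begin{theorem}[Classification of Targets]\label{main}
Let $\MM=\PP^2_\omega(F)$ and $G=G^{a|b}_{c|d}=G(a|b,V)$. If $\MM$ embeds into $G$, then $ac\geq2$ and $bd\geq2$. When these inequalities hold, $\MM$ embeds into $G$ if and only if $F$ satisfies the condition in the following table.
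\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c}
 & $\dim V=3|3$ & $\dim V\neq3|3$\\ \hline
$a|b=1|1$ or $c|d=1|1$ & $F\cong\Omega$ & $H^1(F)\neq0$\\ \hline
otherwise & $F\cong\OO(-1)\oplus\OO(-2)$ & no condition
\end{tabular}
\end{center}
\end{theorem}

We first construct embeddings into three particular super Grassmannians, and then examine those of $\CC^{3|3}$.

\subsection{Three Constructions}

\begin{lemma}\label{one}
If $H^1(F)\neq0$, then $\MM$ embeds into $G^{1|1}_{2|3}$.
\end{lemma}

\begin{proof}
Choose $k>0$ such that $F(k)$ is globally generated and $H^1(F(k))=0$. By Lemma \ref{gen}(2), general forms of degree $k$ give an embedding $\PP^2\to\PP^2\times\PP^3$ with $S_0=S_1=\OO(-k)$. The source of \eqref{codiff} has rank $5$ and the bundles $Q_i\otimes F(k)$ are globally generated, so (E3) holds. The map $\beta\mapsto\partial\beta$ surjects onto $H^1(F)$, so (E4) holds. Corollary \ref{crit} applies.
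\end{proof}

In the next two constructions (E4) is obtained by taking the forms that define $f$ inside a suitable ideal.

\begin{lemma}\label{two}
For every $F$, the supermanifold $\MM$ embeds into $G^{1|2}_{2|2}$.
\end{lemma}

\begin{proof}
Fix $j\geq1$ with $H^0(F(j))\neq0$. Let $e>5j+4$ and $k=3e-2j$. We take $e$ so large that $F(e-j)$ and $F(k)$ are globally generated and $H^0(F(j-e))=H^1(F(k))=0$. Put $g=(x^e,y^e,z^e)$ and define a rank two bundle by
\begin{equation}\label{syz}
0\to S_1\to\OO(j-e)^3\xrightarrow{\ g\ }\OO(j)\to0.
\end{equation}
Then $\det S_1=\OO(-k)$. The dual $E=S_1^*$ is $\OO(e-j)^3/\OO(-j)$, and $H^0(E)=R_{e-j}^3$ is separating. Choose general maps
\[
V_0^*=\CC^3\to(g)_k,\qquad V_1^*=\CC^4\to H^0(E).
\]
By Lemma \ref{gen}(2) they give an embedding into $\PP^2\times G(2,4)$, which is (E1). The source of \eqref{codiff} has rank $6$, and both $Q_1\otimes F(k)$ and $E\otimes Q_0\otimes F$ are globally generated. This gives (E3).

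For (E2), tensor \eqref{syz} with $E$. On global sections the last map becomes
\[
\operatorname{Mat}_3(\CC)\longrightarrow R_e^3/\CC g,\qquad C\longmapsto Cg.
\]
Its kernel consists of the scalars, so $h^0(E\otimes S_1)=1$. Its cokernel $(R_e/\langle x^e,y^e,z^e\rangle)^3$ injects into $H^1(E\otimes S_1)$. We also have $H^0(S_1)=0$ and $H^1(S_1)=R_j$. The dual of \eqref{taut}, tensored with $S_1$, now gives an exact sequence
\[
0\to\CC\to H^1(Q_1^*\otimes S_1)\to V_1^*\otimes R_j\to(R_e/\langle x^e,y^e,z^e\rangle)^3,
\]
in which the last map is multiplication. Injectivity of this map is an open condition on $V_1^*\to R_{e-j}^3$, so one example suffices. Take four sections whose first components are
\[
x^{m(j+1)}y^{e-j-m(j+1)},\qquad m=1,2,3,4.
\]
Their products with the monomials of degree $j$ are distinct monomials, all divisible by $xy$. So the map is injective, and (E2) holds.

For (E4), note that $E(-k)\cong S_1$. Thus the classes $\partial\beta$ are exactly the elements of $H^1(S_1\otimes F)$ annihilated by the three forms defining $f_0$. The connecting map of \eqref{syz},
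\[
\bigoplus_mH^0(F(j+m))\longrightarrow\bigoplus_mH^1(S_1\otimes F(m)),
\]
is $R$-linear, and its image is annihilated by the ideal $(g)$. For $m=0$ it is injective with non-zero source. Since the forms defining $f_0$ lie in $(g)$, this proves (E4).
\end{proof}

\begin{lemma}\label{three}
For every $F$, the supermanifold $\MM$ embeds into $G^{1|2}_{3|1}$.
\end{lemma}

\begin{proof}
Put $k=3u+1$, with $u\geq1$ so large that $F(u-2)$ is globally generated, $H^1(F(k))=0$, and $h^0(F(u-2))>4h^0(F)$. Let
\[
g=\big(x^{3u},\,y^{3u},\,z^{3u},\,(xyz)^u\big),\qquad N=\ker\big(g:\OO(1)^4\to\OO(k)\big).
\]
The bundle $N$ has rank three and determinant $\OO(3-3u)$. Choose general matrices of linear forms $A_0:\OO^4\to\OO(1)^4$ and $A_1:\OO^3\to\OO(1)^4$. The entries of $gA_0$ and $gA_1$ are general elements of $(g)_k$. By Lemma \ref{gen}(2) they define an embedding $f:\PP^2\to\PP^3\times\PP^2$. Regard the second factor as $G(2,3)$ and put $N_i=\ker(gA_i)$. Then
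\[
S_0=\OO(-k),\qquad Q_0^*=N_0,\qquad S_1=N_1,\qquad Q_1=\OO(k).
\]
Conditions (E1) and (E2) hold. The pair $(\alpha,\beta)$ consists of maps $\OO(-2k)\to F$ and $N_0\otimes N_1\to F$. We construct the second through $\bigwedge^2N$.

The matrices $A_i$ induce maps $N_i\to N$, and hence $w:N_0\otimes N_1\to\bigwedge^2N$. At a point $p$ the image of $w$ is $I_0\wedge I_1$, where $I_i\subset N(p)$ is the image of $N_i(p)$. Once the non-zero covectors $(gA_i)(p)$ are fixed, the maps $N_i(p)\to N(p)$ are arbitrary $3\times3$ and $3\times2$ matrices. Each of the following conditions therefore has codimension at least $3$, and occurs nowhere for general $A_0,A_1$:
\[
\dim I_0\leq1;\qquad I_1=0;\qquad I_0+I_1\neq N(p);\qquad \dim I_0\leq2\text{ and }\dim I_1\leq1.
\]
The condition $\dim I_1=1$ has codimension $2$. It holds on a finite set $\Sigma$ disjoint from the triangle $xyz=0$. Outside $\Sigma$, the space $I_1$ is a plane and $I_0$ contains a different plane, so $w$ is surjective. On $\Sigma$ we have $I_0=N(p)$, and $w$ has rank two.

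Now consider the three syzygies of $g$
\[
\big((yz)^u,0,0,-x^{2u}\big),\qquad\big(0,(xz)^u,0,-y^{2u}\big),\qquad\big(0,0,(xy)^u,-z^{2u}\big).
\]
They define a map $\OO(1-2u)^3\to N$. Its rank is $3$ off the triangle, $2$ at the smooth points of the triangle, and $1$ at the vertices. Wedging with them gives a map $\bigwedge^2N\to\OO(2-u)^3$ with the same ranks. Composing with $w$, we obtain
\[
\phi:N_0\otimes N_1\longrightarrow\OO(2-u)^3.
\]
This map vanishes nowhere, and for $j=1,2,3$ the locus where it has rank $j$ has dimension $j-1$.

Take $\beta=s\circ\phi$ with $s:\OO(2-u)^3\to F$. On the locus of rank $j$, apply Lemma \ref{gen}(1) to the maps $(\alpha,s)$ from the rank $j+1$ bundle $\OO(-2k)\oplus\operatorname{im}\phi$ to $F$. It follows that a general such pair is surjective everywhere, which is (E3). Since $\phi$ is generically surjective, these $\beta$ form a space of dimension $3h^0(F(u-2))>12h^0(F)$. By \eqref{kernel}, condition (E4) holds as well.
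\end{proof}

\subsection{The Super Grassmannians of $\CC^{3|3}$}

\begin{lemma}\label{small}
The supermanifold $\MM$ embeds into $G^{1|1}_{2|2}$ if and only if $F\cong\Omega$. It embeds into $G^{1|2}_{2|1}$ if and only if $F\cong\OO(-1)\oplus\OO(-2)$.
\end{lemma}

\begin{proof}
In both cases an embedding of $\MM$ gives an embedding $f:\PP^2\to\PP^2\times\PP^2$, and $k_0=k_1=k>0$ by Proposition \ref{ext}. In terms of the hyperplane classes, the image has class $k^2(h_0^2+h_0h_1+h_1^2)$, so its self-intersection is $3k^4$. Its normal bundle has total Chern class $(1+kh)^6(1+h)^{-3}$, and hence $c_2=15k^2-18k+6$. The self-intersection formula gives
\[
0=k^4-5k^2+6k-2=(k-1)^2(k^2+2k-2).
\]
So $k=1$, and $f_0,f_1$ are isomorphisms.

For $G^{1|1}_{2|2}$, the map \eqref{codiff} is then a surjection $\Omega\oplus\Omega\to F$. The bundle $\Omega$ is stable and has the same slope as $F$, so $F$ is semistable. A non-zero map $\Omega\to F$ is therefore injective, and it is an isomorphism because the determinants agree. The converse is \cite[Corollary 7.11]{CNR}.

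For $G^{1|2}_{2|1}$, the map \eqref{codiff} is a surjection
\[
\OO(-2)\oplus\big(\Omega(1)\otimes\Omega(1)\big)\longrightarrow F.
\]
The second summand is semistable of slope $-1$, being a tensor product of stable bundles \cite[Theorem 3.1.4]{HL}. Its image is non-zero and has slope at least $-1$. Since $F$ has slope $-3/2$, this image has rank one, and its saturation is a line bundle $\OO(m)$. The torsion-free sheaf $F/\OO(m)$ has rank one and is a quotient of $\OO(-2)$, so it equals $\OO(-2)$. Hence $m=-1$, and the extension splits.

Conversely, let $F=\OO(-1)\oplus\OO(-2)$ and let $f_0,f_1$ be isomorphisms. Take for $\alpha$ the inclusion of $\OO(-2)$, and for $\beta$ the wedge product $\Omega(1)\otimes\Omega(1)\to\OO(-1)$. Then (E1)--(E3) hold, and (E4) follows from \eqref{kernel} because $h^0(F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\MM$ embeds into $G$. By \eqref{equation} we have $k_0=k_1$, and this number is positive because $f$ is not constant. Both $f_i$ are then finite, so $ac\geq2$ and $bd\geq2$. Equation \eqref{equation} also shows that $\partial\alpha\neq0$. If $a=b=1$, then $S_0\cong S_1$ and $\partial\alpha$ lies in $H^1(F)$. So $H^1(F)\neq0$, as also follows from \cite[\S5]{Pol}. The case $c=d=1$ is dual.

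The column $\dim V=3|3$ of the table is Lemma \ref{small}, combined with \eqref{sym}. It remains to construct the embeddings when $ac,bd\geq2$ and $\dim V\neq3|3$.

If $a|b=1|1$ or $c|d=1|1$, then by \eqref{sym} $G$ contains $G^{1|1}_{2|3}$, and Lemma \ref{one} applies. Otherwise none of the pairs $(a,c)$, $(b,d)$, $(a,b)$, $(c,d)$ equals $(1,1)$. Hence either $b,c\geq2$ or $a,d\geq2$, and after a parity change we may assume $b,c\geq2$. Then $G$ is obtained from $G^{1|2}_{2|1}$ by increasing at least one index. So it contains one of
\[
G^{1|2}_{2|2}\cong G^{2|2}_{2|1},\qquad G^{1|2}_{3|1}\cong G^{1|3}_{2|1}.
\]
Lemmas \ref{two} and \ref{three} finish the proof.
\end{proof}

\begin{corollary}[The Two Minimal Targets]\label{fixed}
For a super Grassmannian $G$ the following are equivalent.
\begin{enumerate}
\item $G$ contains every $\PP^2_\omega(F)$.
\item $G$ contains $\PP^2_\omega(\Omega)$ and $\PP^2_\omega(\OO(-1)\oplus\OO(-2))$.
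\item $G$ contains $G(2|1,\CC^{3|4})$ or $G(2|2,\CC^{3|4})$.
\end{enumerate}
\end{corollary}

\begin{proof}
The two super Grassmannians in (3) are isomorphic to those of Lemmas \ref{three} and \ref{two}, so (3) implies (1). Clearly (1) implies (2). Condition (2) leaves only the lower right entry of the table, and the end of the preceding proof then gives (3).
\end{proof}

\begin{remark}
These two targets have dimensions $5|7$ and $6|6$, so neither contains the other. The second one solves \cite[Problem 6.8]{CNR} with $k=1$ and $\dim V=3|4$.

For stable $F$ there is a smaller target. Riemann--Roch gives $\chi(F)=2-c_2(F)$, and Bogomolov's inequality gives $c_2(F)\geq3$. Hence $H^1(F)\neq0$, and $\PP^2_\omega(F)$ embeds into $G(1|1,\CC^{3|4})$, whatever the value of $c_2(F)$.
\end{remark}

\section{Fixed Targets in Arbitrary Dimension}

In this section $\MM$ is any supermanifold of dimension $n|q$, with $n\geq1$, whose reduced manifold $M$ is projective.

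\begin{theorem}[Rank $n|n$ Suffices]\label{whitney}
The supermanifold $\MM$ embeds:
\begin{enumerate}
\item into $G^{a|b}_{c|d}$, whenever $a,b,c,d\geq n$, $\ ac+bd\geq2n+1$ and $ad+bc\geq n+q$;
\item into $G\Pi^a_c$, whenever $a,c\geq n$ and $ac\geq\max\{2n+1,\,n+q\}$.
\end{enumerate}
\end{theorem}

We begin with a locally free sheaf of large rank. As the criterion of \cite{BHP} suggests, we obtain it from a fibration with purely odd fibres. We then lower its rank by Serre's classical device of dividing by general sections. Let $\mathfrak M_p\subset\OO_\MM$ and $\mathfrak m_p\subset\OO_M$ be the ideals of a point $p$.

\begin{lemma}\label{big}
For arbitrarily large $w$ there is a locally free sheaf $\EE$ of rank $w|w$ on $\MM$ such that
\[
H^0(\EE)\longrightarrow\EE/\mathfrak M_p^2\EE\ \oplus\ \EE/\mathfrak M_{p'}^2\EE
\]
is surjective for all points $p\neq p'$.
\end{lemma}

\begin{proof}
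Choose a very ample line bundle $L$ on $M$ such that $F^*\otimes L$ is globally generated and
\[
H^1(\mathcal T_M\otimes L^j)=H^1(F^*\otimes L^j)=0\qquad\text{for all }j\geq1.
\]
For every large $r>q$ we can realise $F$ as a subbundle of $F'=L^{\oplus r}$. Let $Y$ be the split supermanifold $(M,\bigwedge F')$, and let $Y^{(j)}\subset Y$ be defined by $\JJ_Y^j$.

The inclusion $\OO_M\oplus F\subset\OO_M\oplus F'$ defines a morphism $Y^{(2)}\to\MM$. Suppose it has been extended to $Y^{(j)}$, with $j\geq2$. Local extensions to $Y^{(j+1)}$ exist, by lifting the images of coordinates. They form a torsor under the even derivations of $\OO_\MM$ with values in $\bigwedge^jF'$. This sheaf is $\mathcal T_M\otimes\bigwedge^jF'$ for $j$ even and $F^*\otimes\bigwedge^jF'$ for $j$ odd. Its $H^1$ vanishes, so by induction we obtain a morphism $\pi:Y\to\MM$.

The morphism $\pi$ is the identity on $M$, and $F\subset F'$ is a subbundle. Local coordinates on $\MM$ therefore pull back to part of a coordinate system on $Y$, which is completed by $r-q$ odd coordinates. Hence
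\[
\EE=\pi_*(\OO_Y\otimes_{\OO_M}L^{2r+3})
\]
is locally free of rank $w|w$, with $w=2^{r-q-1}$.

We have $\mathfrak m_p\subset\mathfrak M_p\OO_Y+\JJ_Y$ and $\JJ_Y^{r+1}=0$, so $\mathfrak m_p^{r+2}\OO_Y\subset\mathfrak M_p^2\OO_Y$. As an $\OO_M$-module, $\OO_Y\otimes L^{2r+3}$ is a direct sum of powers $L^j$ with $j\geq2r+3$. Since $L$ is very ample, sections of such a power take arbitrary values modulo $\mathfrak m_p^{r+2}$ and $\mathfrak m_{p'}^{r+2}$ simultaneously. The surjectivity follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{whitney}]
(1) Let $G=G^{a|b}_{c|d}$, and write $D_0|D_1$ for its dimension. Take $\EE$ as in Lemma \ref{big}, with $w>a,b$. Put $U=\CC^{w-a|w-b}$ and $W=U\oplus V^*$, so that $W$ has dimension $w+c\,|\,w+d$. We show that a general even linear map $s:W\to H^0(\EE)$ gives an embedding.

In the superspace of matrices $W\to\CC^{w|w}$, let $\mathcal H$ be the open part consisting of those that are surjective and are injective on $U$. Its complement has even codimension at least $\min\{a,b,c,d\}+1>n$. Sending a matrix $h$ to the quotient $V^*\to\CC^{w|w}/h(U)$ defines a morphism $\mathcal H\to G$. This morphism is $GL(V)$-equivariant and $G$ is homogeneous, so it is a submersion.

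In a local frame of $\EE$, the map $s$ is a morphism from an open part of $\MM$ to the space of matrices. By Lemma \ref{big}, its $1$-jets at any two distinct points depend linearly and surjectively on $s$. Wherever its values lie in $\mathcal H$, composition with $\mathcal H\to G$ gives a morphism $\Phi_s$ that does not depend on the frame. It is the morphism defined by the quotient $V^*\otimes\OO_\MM\to\EE/s(U)\OO_\MM$.

Since $\mathcal H\to G$ is a submersion, for fixed points $p\neq p'$ we get the following codimensions in the space of all $s$.
\begin{itemize}
\item The value at $p$ lies outside $\mathcal H$ in codimension greater than $n$.
\item The even part of $d\Phi_s(p)$ fails to be injective in codimension $D_0-n+1>n$.
\item The odd part of $d\Phi_s(p)$ fails to be injective in codimension at least $D_1-q+1>n$.
\item The equality $\Phi_s(p)=\Phi_s(p')$ holds in codimension $D_0>2n$.
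\end{itemize}
As the points vary, these conditions define locally closed analytic incidence sets. Their dimensions are smaller than that of the space of all $s$, so their projections to it have measure zero. For $s$ outside these projections, $\Phi_s$ is defined everywhere and is an embedding.

(2) Replace $\EE$ by $\EE\oplus\Pi\EE$, with the involution exchanging the summands. Give $U$ and $V$ odd involutions as well, and use only frames, maps $s$ and matrices that are compatible with the involutions. Such a map or matrix is determined by its restriction to $W_0$, which is arbitrary. So the statement on $1$-jets still holds, and $\mathcal H\to G\Pi^a_c$ is again a submersion by homogeneity. The same count applies with $D_0=D_1=ac$.
\end{proof}

\section{Lower Bounds for the Rank}

\subsection{The Optimality Theorem}

\begin{theorem}[Lower Bounds]\label{lower}
For every $n\geq2$ there is a supermanifold $\MM$ of dimension $n|2n-2$, with projective reduced manifold, having the following properties.
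\begin{enumerate}
\item If $\MM$ embeds into $G\Pi^a_c$, then $a,c\geq2\lfloor n/2\rfloor$.
\item If $\MM$ embeds into $G^{a|b}_{c|d}$, then $\max\{a,b\}$ and $\max\{c,d\}$ are at least $2\lfloor(n-1)/2\rfloor$, and each of $a,b,c,d$ is at least $2\lfloor n/2\rfloor-2$.
\end{enumerate}
\end{theorem}

We first describe $\MM$. Let $B$ be an abelian surface whose N\'eron--Severi group is generated by an ample class $h$. Contraction with $h$ is a non-zero map $H^1(\mathcal T_B)\to H^2(\OO_B)$, and complex tori have unobstructed deformations. So there is a family of tori $\mathcal B$ over a disc with coordinate $\zeta$, with central fibre $B$, whose Kodaira--Spencer class has non-zero contraction with $h$. Let $\kappa$ be the flat line bundle on $\mathcal B$ given by a non-trivial character $\pi_1(\mathcal B)\to\{\pm1\}$.

Put $N=n-2$ and $M=B\times\PP^N$. On $\mathcal B\times\PP^N$ define
\[
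L_\lambda=\kappa\boxtimes\OO(\lambda),\qquad F_\lambda=L_\lambda\oplus L_\lambda^{-1},\qquad F=\bigoplus_{\lambda=0}^NF_\lambda.
\]
Let $v_\lambda$ be the canonical generator of $\bigwedge^2F_\lambda\cong\OO$. We define $\MM$ to be the smooth hypersurface
\[
\zeta=v_0+\dots+v_N
\]
in the split supermanifold $(\mathcal B\times\PP^N,\bigwedge F)$. It has dimension $n|2n-2$ and reduced manifold $M$.

The K\"unneth formula gives two facts about $M$. First, $\kappa|_B$ has no cohomology and $\Omega^1_B$ is trivial, so
\begin{equation}\label{acyclic}
H^*(M,\Omega^j_M\otimes L_\lambda^{\pm1})=0\qquad\text{for all }j\text{ and }\lambda.
\end{equation}
Second, let $\sigma$ generate $H^2(\OO_B)$, and let $\ell\in H^1(\Omega^1_M)$ be the Atiyah class of $\OO_{\PP^N}(1)$. Then
\begin{equation}\label{line}
H^{j+2}(M,\Omega^j_M)=\CC\,\sigma\ell^j\neq0\qquad\text{for }0\leq j\leq N.
\end{equation}

\subsection{Traces of the Atiyah Class}

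Let $\EE$ be a locally free sheaf on $\MM$, with $\EE|_M=E_0\oplus\Pi E_1$, and put $E=E_0\oplus E_1$. Let $-A\in H^2(\mathcal End\,E)$ be the obstruction to lifting the ordinary bundle $E$ to the first order neighbourhood $\{\zeta^2=0\}\subset\mathcal B\times\PP^N$.

Let $t\in H^1(\mathcal End\,E\otimes\Omega^1_M)$ be the Atiyah class of $E$, represented by the curvature of a direct sum of Chern connections. We multiply classes by taking wedge products of Dolbeault representatives, and we write $\tr_i$ for the trace over $E_i$. By \eqref{line}, the formula
\[
\tr_i(At^j)=\psi_i(T^j)\,\sigma\ell^j,\qquad0\leq j\leq N,
\]
defines linear forms $\psi_0,\psi_1$ on the polynomials of degree at most $N$ in a variable $T$.

Up to sign, $\tr_iA$ is the obstruction to lifting $\det E_i$, that is, the contraction of $c_1(E_i)$ with the Kodaira--Spencer class. Hence
\begin{equation}\label{degree}
\psi_i(1)=0\quad\Longleftrightarrow\quad\det E_i\text{ is numerically trivial on }B\times\{pt\}.
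\end{equation}

\begin{lemma}\label{relations}
For each $\lambda=0,\dots,N$ there are classes $\xi\in H^1(\mathcal End\,E\otimes L_\lambda)$ and $\eta\in H^1(\mathcal End\,E\otimes L_\lambda^{-1})$, both exchanging $E_0$ and $E_1$, such that
\[
\xi\eta-\eta\xi=A,\qquad\xi t=(t+\lambda\ell)\xi.
\]
If $\EE$ has an odd involution, we may take $E_0=E_1$, with the two blocks of $\xi$ equal and the two blocks of $\eta$ equal.
\end{lemma}

\begin{proof}
Restrict $\EE$ to the sub-supermanifold of $\MM$ on which all $F_{\lambda'}$ with $\lambda'\neq\lambda$ vanish. Its even functions form the structure sheaf of $\{\zeta^2=0\}$. Its odd functions form $F_\lambda|_M$, and $v_\lambda=\zeta$ on it.

Write the transition matrices as $g_{\mu\nu}+\gamma_{\mu\nu}$, with $g$ block diagonal and $\gamma$ off-diagonal. The cocycle condition says that $\gamma$ is a cocycle with values in $\mathcal End\,E\otimes F_\lambda$, and that
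\[
\gamma_{\mu\nu}\gamma_{\nu\rho}=-(g_{\mu\nu}g_{\nu\rho}-g_{\mu\rho}).
\]
Let $\xi,\eta$ be the components of the class of $\gamma$ along $L_\lambda$ and $L_\lambda^{-1}$. The left side represents $(\xi\eta-\eta\xi)\zeta$ and the right side represents $A\zeta$. This is the first relation.

The curvature of $\mathcal End\,E\otimes L_\lambda$, applied to a $\bar\partial$-closed representative of $\xi$, equals $t\xi-\xi t+\lambda\ell\xi$. It also equals $\bar\partial\nabla^{1,0}\xi$, which is exact. This is the second relation.

If $\EE$ has an odd involution, choose frames made of even sections and their images under the involution. Then the two diagonal blocks of each transition matrix agree, and so do the two off-diagonal blocks.
\end{proof}

For each $\lambda$, define linear forms $\varphi_0,\varphi_1$ by
\[
\tr_i(\xi\eta\,t^j)=\varphi_i(T^j)\,\sigma\ell^j,\qquad 0\leq j\leq N.
\]
They depend on $\lambda$, whereas $\psi_0,\psi_1$ do not. Put $D=d/dT$, so that $e^{\lambda D}$ is translation by $\lambda$.

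\begin{lemma}\label{forms}
We have $\psi_0=\psi_1=:\psi$, and for each $\lambda=0,\dots,N$
\[
\varphi_0+\varphi_1=\psi\circ\frac{2}{1+e^{\lambda D}}=\psi\circ\Big(1-\tanh\frac{\lambda D}2\Big).
\]
If $\lambda\neq0$, then $\varphi_0=\varphi_1$ on polynomials of degree less than $N$.
\end{lemma}

\begin{proof}
By Lemma \ref{relations} and graded cyclicity of the trace,
\[
-\tr_i(\eta\xi t^j)=-\tr_i\big(\eta(t+\lambda\ell)^j\xi\big)=\tr_{1-i}\big(\xi\eta(t+\lambda\ell)^j\big).
\]
Therefore $\psi_i=\varphi_i+\varphi_{1-i}\circ e^{\lambda D}$ for $i=0,1$. The case $\lambda=0$ gives $\psi_0=\psi_1$. Adding the two equations gives the displayed formula, since $1+e^{\lambda D}$ is invertible. Subtracting them gives $(\varphi_0-\varphi_1)\circ(1-e^{\lambda D})=0$. For $\lambda\neq0$, the image of $1-e^{\lambda D}$ consists of all polynomials of degree less than $N$.
\end{proof}

\begin{prop}\label{vanish}
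Let $\EE$ have rank $a|b$, and let $r$ be a positive odd integer. Then $\psi(1)=0$ in each of the following cases:
\begin{enumerate}
\item $\EE$ has an odd involution and $a\leq r\leq n-1$;
\item $\max\{a,b\}\leq r\leq n-2$;
\item $\min\{a,b\}\leq r\leq n-3$.
\end{enumerate}
\end{prop}

\begin{proof}
Adding free summands does not change $\psi(1)$. So we may assume that both $E_i$ have rank $r$ in cases (1) and (2), and that one of them has rank $r$ in case (3).

For such an $E_i$, write the characteristic polynomial of its curvature as $\sum_m\chi_mT^{r-m}$. Each $\chi_m$ is a closed $(m,m)$-form. By \eqref{line}, for $m\leq N$ there are numbers $p_m$ such that $\chi_m\sigma=p_m\sigma\ell^m$ in cohomology. Put
\[
P_i(T)=\sum_{m\leq\min\{r,N\}}p_mT^{r-m}.
\]
This is a monic polynomial of degree $r$, independent of $\lambda$. We shall also use that the Taylor coefficients of $\tanh$ are non-zero in every odd degree.

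\smallskip
\emph{Case (1).} Here $\varphi_0=\varphi_1=:\varphi$ and $P_0=P_1=:P$. We regard $\xi,\eta,t$ as acting on $E_0$.

For $r\times r$ matrices $t,X,Y$ over a commutative ring, the coefficient of $uv$ in $\det(T-t+uX+vY)$ is
\[
\det(T-t)\big(\tr(CX)\tr(CY)-\tr(CXCY)\big),\qquad C=\sum_{j\geq0}t^jT^{-j-1}.
\]
This is a polynomial in $T$, so its coefficient of $T^{-1}$ vanishes:
\[
\sum_{m+j+j'=r-1}\chi_m\big(\tr(t^jX)\tr(t^{j'}Y)-\tr(t^jXt^{j'}Y)\big)=0.
\]
This is a polarised form of the Cayley--Hamilton theorem. It is bilinear in $X$ and $Y$, so it also holds for the curvature matrix $t$ and for matrices of $1$-forms representing $\xi$ and $\eta$.

In cohomology, $\tr(t^j\xi)=0$ by \eqref{acyclic}. By Lemma \ref{relations}, $\tr(t^j\xi t^{j'}\eta)=\tr(\xi\eta\,t^j(t+\lambda\ell)^{j'})$. Since $r-1\leq N$, we obtain
\[
0=\varphi\Big(\sum_{m+j+j'=r-1}p_mT^j(T+\lambda)^{j'}\Big)
=\varphi\Big(\frac{e^{\lambda D}-1}{\lambda}P\Big)
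=\psi\Big(\frac{\tanh(\lambda D/2)}{\lambda}P\Big).
\]
Here the quotients are read as power series in $\lambda$, and the last equality is Lemma \ref{forms}. The right side is a polynomial in $\lambda$ of degree at most $r-1\leq N$. It vanishes at $\lambda=0,\dots,N$, and hence identically. Since $r$ is odd, its coefficient of $\lambda^{r-1}$ is a non-zero multiple of $\psi(1)$.

\smallskip
\emph{Cases (2) and (3).} Now $r\leq N$. Apply the Cayley--Hamilton theorem to the curvature of an $E_i$ of rank $r$, multiply by $\xi\eta$ or by $A$, and take the trace. This gives
\[
\varphi_i(P_i)=\psi(P_i)=0.
\]
Let $\lambda\neq0$. In case (2), put $P=P_0+P_1$. Since $P_1-P_0$ has degree less than $N$, Lemma \ref{forms} gives
\[
(\varphi_0+\varphi_1)(P)=(\varphi_0-\varphi_1)(P_1-P_0)=0.
\]
In case (3), put $P=P_i$, where $E_i$ has rank $r$. Then $\deg P<N$, so $\varphi_0(P)=\varphi_1(P)=0$.

In both cases $P$ has degree exactly $r$, and the polynomial
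\[
\lambda\longmapsto\psi\big((1-\tanh(\lambda D/2))P\big)
\]
vanishes at $\lambda=1,\dots,N$. It also vanishes at $\lambda=0$, because $\psi(P)=0$. Its degree is at most $r\leq N$, so it is zero. Its coefficient of $\lambda^r$ is a non-zero multiple of $\psi(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\EE$ be the pull-back of the tautological sheaf under an embedding of $\MM$. The line bundle $(\det E_0\otimes\det E_1)^{-1}$ is ample on $M$. So $\psi(1)\neq0$ by \eqref{degree} and Lemma \ref{forms}.

The largest odd integers not exceeding $n-1$, $n-2$ and $n-3$ are, respectively,
\[
2\lfloor n/2\rfloor-1,\qquad2\lfloor(n-1)/2\rfloor-1,\qquad2\lfloor n/2\rfloor-3.
\]
When one of these is negative, the corresponding bound is vacuous. Otherwise Proposition \ref{vanish} gives the bound on $a$ and $b$. The bounds on $c$ and $d$ follow by duality.
\end{proof}

\begin{corollary}[The Optimal $\Pi$-Symmetric Target]
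Let $n\geq4$ be even and let $2n-2\leq q\leq n^2-n$. Then $G\Pi^a_c$ contains every supermanifold of dimension $n|q$ with projective reduced manifold if and only if $a\geq n$ and $c\geq n$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem \ref{whitney}(2). For necessity, take the product of the supermanifold of Theorem \ref{lower} with $\CC^{0|q-2n+2}$.
\end{proof}

Let $r(n)$ be the least $r$ such that every supermanifold over a projective manifold of dimension $n$ embeds into some $G(r|r,V)$. Let $r_\Pi(n)$ be the corresponding number for $\Pi$-symmetric Grassmannians. For $n\geq2$ we have proved
\[
2\lfloor(n-1)/2\rfloor\leq r(n)\leq n,\qquad2\lfloor n/2\rfloor\leq r_\Pi(n)\leq n.
\]
Thus $r_\Pi(n)=n$ for even $n$, and Theorem \ref{main} gives $r(2)=2$. Our arguments leave the following question open.

\begin{problem}
Is $r(n)=r_\Pi(n)=n$ for every $n$?
\end{problem}

\begin{thebibliography}{9}

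\bibitem{BHP} U. Bruzzo, D. Hern\'andez Ruip\'erez, A. Polishchuk, \emph{Notes on fundamental algebraic supergeometry. Hilbert and Picard superschemes}, arXiv:2008.00700.

\bibitem{CNR} S. L. Cacciatori, S. Noja, R. Re, \emph{Non projected Calabi-Yau supermanifolds over $\PP^2$}, arXiv:1706.01354.

\bibitem{HL} D. Huybrechts, M. Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{LPW} C. LeBrun, Y. S. Poon, R. O. Wells, \emph{Projective embeddings of complex supermanifolds}, Comm. Math. Phys. \textbf{126} (1990), 433--452.

\bibitem{Manin} Yu. I. Manin, \emph{Gauge Field Theory and Complex Geometry}, Springer, 1988.

\bibitem{Noja} S. Noja, \emph{Non-projected supermanifolds and embeddings in super Grassmannians}, arXiv:1808.09817.

\bibitem{Pol} A. Polishchuk, \emph{$\mathbb A^{0|1}$-torsors, quotients by free $\mathbb A^{0|1}$-actions, and embeddings into $\Pi$-projective spaces and super-Grassmannians $G(1|1,n|n)$}, arXiv:2107.08327.

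\bibitem{VMP} A. A. Voronov, Yu. I. Manin, I. B. Penkov, \emph{Elements of supergeometry}, J. Soviet Math. \textbf{51} (1990), 2069--2083.

\end{thebibliography}

\end{document}
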